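\documentclass[a4paper,12pt]{article}
\usepackage[a4paper,total={15cm,23.7cm}]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}

\title{A short proof of the multiple existence of nodal solutions for coupled elliptic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
Li and Wang showed that on a ball or an annulus $\Omega$ in dimension two or three, and for $\beta\leq-1$, the system
\[
-\Delta u_j+u_j=u_j^3+\beta\sum_{i\neq j}u_ju_i^2,\qquad u_j\in H^1_{0,r}(\Omega),\qquad j=1,\dots,N,
\]
has infinitely many solutions whose components have prescribed nodal numbers and whose differences $u_i-u_j$ obey explicit nodal bounds. We give a short self-contained proof of the full theorem. An elliptic iteration takes the place of the parabolic flow, and one application of a finite-dimensional Borsuk--Ulam lemma takes the place of all the genus computations.
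\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{An overview}
Let $\Omega$ be a ball or an annulus centred at the origin of $\mathbb R^2$ or $\mathbb R^3$, and let $\beta\leq-1$. This paper concerns the radial solutions of
\begin{equation}\label{e:main}
\left\{
\begin{array}{l}
-\Delta u_j+u_j=u_j^3+\beta\sum_{i\neq j}u_ju_i^2\quad\mbox{in }\Omega,\\[2pt]
u_j\in H^1_0(\Omega),\qquad j=1,\dots,N.
\end{array}
\right.
\end{equation}
They describe standing waves of $N$ mutually repelling condensates. For a continuous radial function $w$, the nodal number $n(w)$ is the number of its sign changes along a radius.

For $N=2$, Wei and Weth \cite{WW} found positive solutions with prescribed $n(u_1-u_2)$. Bartsch, Dancer and Wang \cite{BDW} obtained such solutions by bifurcation, and Quittner \cite{Q} derived a priori estimates from nodal bounds on the components and on their sum and difference. For general $N$, Liu and Wang \cite{LiuWang} constructed a solution with each $n(u_j)$ prescribed. Li and Wang \cite{LW21} found infinitely many solutions sharing the same numbers $n(u_j)$, and in \cite{LW25} they also controlled all the numbers $n(u_i-u_j)$. For example, when $N=3$ they obtain a sequence of positive solutions along which all three numbers $n(u_i-u_j)$ tend to infinity, and further sequences along which one of them tends to infinity while the other two equal $1$.

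Our purpose is to give a simpler proof of the main theorem of \cite{LW25}.

\subsection{Main results and main tools}
Write $N=Bp+R$ with $p$ prime, $B\geq1$ and $R\geq0$. Split the indices into $B$ groups of size $p$ and $R$ groups of size one:
\[
J_b=\{(b-1)p+1,\dots,bp\}\quad(1\leq b\leq B),\qquad J_{B+r}=\{Bp+r\}\quad(1\leq r\leq R).
\]
Fix non-negative integers $P_1,\dots,P_B,Q_1,\dots,Q_R$. Put $P_{B+r}=Q_r$ and $\Pi=\sum_{b=1}^B(P_b+1)$, and define
\[
K_1=8p(p+1)\Pi+5Bp^2,\qquad K_{s+1}=8(p-1)^2\Pi K_s+5B(p-1)^2+(p-1)\Pi+1.
\]

\begin{theorem}[{\cite[Theorem 1.2]{LW25}}]\label{t:LW}
Let $\beta\leq-1$. Problem (\ref{e:main}) has distinct radial solutions $U_1,U_2,\dots$ such that the components $u_1,\dots,u_N$ of $U_s$ are all non-zero and satisfy:
\begin{itemize}
\item[$(1).$] $n(u_j)=P_b$ for $j\in J_b$, $1\leq b\leq B+R$;
\item[$(2).$] $(P_b+1)K_s+2\leq n(u_i-u_j)\leq(P_b+1)K_{s+1}+1$ for distinct $i,j\in J_b$, $1\leq b\leq B$;
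\item[$(3).$] $n(u_i-u_j)\leq P_b+P_{b'}+1$ for $i\in J_b$, $j\in J_{b'}$, $1\leq b<b'\leq B+R$.
\end{itemize}
\end{theorem}

Here (1) comprises Assertions (1) and (2) of the original statement, (2) is its Assertion (3), and (3) comprises its Assertions (4)--(6). We deduce Theorem \ref{t:LW} from the following version, in which the lower bounds are arbitrary.

\begin{theorem}\label{t:general}
Let $\beta\leq-1$, let $M_1,\dots,M_B$ be positive integers, and put $d=(p-1)\sum_{b=1}^BM_b$. Problem (\ref{e:main}) has a radial solution, with no zero component, such that
\begin{align}
&n(u_j)=P_b&&\mbox{for }j\in J_b,\label{e:a}\\
&M_b\leq n(u_i-u_j)<3(P_b+1)(d+1)&&\mbox{for distinct }i,j\in J_b,\label{e:b}\\
&n(u_i-u_j)\leq P_b+P_{b'}+1&&\mbox{for }i\in J_b,\ j\in J_{b'},\ b\neq b'.\label{e:c}
\end{align}
As functions of the radius, all $u_j$ and $u_i-u_j$ $(i\neq j)$ have only simple zeros.
\end{theorem}

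The proof in \cite{LW25}, the only earlier one known to us, builds on \cite{CMT,WW,LW21}. It runs the parabolic flow on the boundary of the basin of attraction of zero. It needs global existence and boundedness of orbits, estimates for individual nodal bumps, parabolic unique continuation, and upper and lower bounds for the $\mathbb Z_p$-genus of several sets. The present proof needs none of these. Its outside ingredients are standard linear elliptic theory, uniqueness for linear ODEs, the Brouwer degree and Sard's theorem.

Several of the ideas have earlier sources. The cyclic symmetry and the use of rotating initial bumps with disjoint supports come from \cite{TW,LW21,LW25}, and Lemma \ref{l:limit} adapts arguments in \cite{LW25}. Our iteration is a convex--concave splitting, a device from numerical analysis \cite{ES,Eyre}. Buslaev and Tikhomirov \cite{BT} combined Borsuk's theorem with an iteration that does not increase sign changes, in order to solve scalar nonlinear eigenvalue problems. Equalizing integrals among $p$ parties by a $\mathbb Z_p$-Borsuk--Ulam theorem is the method of Alon's necklace theorem \cite{Alon}. Lemmas \ref{l:sign} and \ref{l:moment} are classical facts of oscillation theory, cf.\ \cite{Karlin}.

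\subsection{The idea and the organization of this paper}
Put $\kappa=-\beta$, $a=1+\kappa$ and $|U|^2=\sum_ju_j^2$. Problem (\ref{e:main}) can be written as
\begin{equation}\label{e:rewrite}
(-\Delta+2+\kappa|U|^2)u_j=u_j+au_j^3,\qquad j=1,\dots,N.
\end{equation}
All the equations have the same positive operator on the left and the same increasing function on the right. We use this as follows.
\begin{itemize}
\item[$(1).$] In Section 2 we freeze the right-hand side and solve for the left. This defines a map $S$ on the whole energy space which increases neither the energy nor any of the numbers $n(u_j)$, $n(u_i-u_j)$.
\item[$(2).$] In Section 3 we choose initial data that satisfy the upper bounds of Theorem \ref{t:general} and whose $m$-th iterate satisfies the lower bounds. Every iterate in between satisfies both. One of them is almost a fixed point of $S$, and we let $m\to\infty$.
\item[$(3).$] The Appendix proves the topological lemma used to choose the data.
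\end{itemize}

\noindent{\bf Notations.} Let $X=H^1_{0,r}(\Omega)$ be the radial subspace of $H^1_0(\Omega)$, with the norm $\|w\|^2=\int|\nabla w|^2+2w^2$. Elements of $X^N$ are written $U=(u_j)$, $V=(v_j)$, and $\|U\|^2=\sum_j\|u_j\|^2$. The $L^q$-norm is $|\cdot|_q$. By the Sobolev inequality we may fix $\rho>0$ such that
\begin{equation}\label{e:rho}
|w|_2^2\leq\tfrac12\|w\|^2,\qquad a|w|_4^4\leq\tfrac12\rho^{-2}\|w\|^4\qquad\mbox{for all }w\in X.
\end{equation}

\section{The iterative settings}
\subsection{Basic settings and results}
The energy of Problem (\ref{e:main}) is the difference $I=A-G$ of the convex functionals
\[
A(U)=\frac12\|U\|^2+\frac\kappa4\int|U|^4,\qquad G(U)=\sum_j\int\Big(\frac12u_j^2+\frac a4u_j^4\Big).
\]
For $U\in X^N$, let $V=SU$ be the unique minimizer on $X^N$ of the strictly convex coercive functional $V\mapsto A(V)-G'(U)V$. It is characterized by $A'(V)=G'(U)$, that is,
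\begin{equation}\label{e:S}
(-\Delta+2+\kappa|V|^2)v_j=u_j+au_j^3,\qquad j=1,\dots,N.
\end{equation}
The map $S$ commutes with permutations of the components. By (\ref{e:rewrite}), its fixed points are the radial solutions of Problem (\ref{e:main}).

\begin{lemma}\label{l:basic}
\begin{itemize}
\item[$(1).$] $S:X^N\to H^2(\Omega)^N$ is continuous and bounded on bounded sets, and $S^2:X^N\to C^1(\overline\Omega)^N$ is continuous.
\item[$(2).$] If $\|u_j\|<\rho$ for some $j$, then $\|(SU)_j\|<\rho$.
\item[$(3).$] If $\|u_j\|\leq\rho$ for all $j$, then $I(U)\geq0$.
\end{itemize}
\end{lemma}
\begin{proof}
(1). Since $A-\frac12\|\cdot\|^2$ is convex, $\|SU-S\widetilde U\|\leq\|G'(U)-G'(\widetilde U)\|_{(X^N)^*}$. So $S:X^N\to X^N$ is continuous and bounded on bounded sets. By (\ref{e:S}) and $X\subset L^6$, the same holds for $U\mapsto\Delta SU$ with values in $L^2$, hence for $S$ with values in $H^2\subset C(\overline\Omega)$. Using (\ref{e:S}) again, $U\mapsto\Delta S^2U$ is continuous with values in $C(\overline\Omega)$. The $W^{2,4}$-estimate and $W^{2,4}\subset C^1(\overline\Omega)$ finish the proof.

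(2). Test (\ref{e:S}) with $v_j$. H\"older's inequality and (\ref{e:rho}) give
\[
\|v_j\|^2\leq\big(\tfrac12+\tfrac12\rho^{-2}\|u_j\|^2\big)\|u_j\|\,\|v_j\|\leq\|u_j\|\,\|v_j\|.
\]

(3). By (\ref{e:rho}), $I(U)\geq\sum_j\big(\frac14\|u_j\|^2-\frac18\rho^{-2}\|u_j\|^4\big)\geq0$.
\end{proof}

\subsection{Global behaviours}
\begin{lemma}\label{l:energy}
We have $I(SU)\leq I(U)$ for all $U\in X^N$. If $I(W_m)$ is bounded from above and $I(W_m)-I(SW_m)\to0$, then a subsequence of $S^2W_m$ converges in $C^1(\overline\Omega)^N$ to a radial solution of Problem (\ref{e:main}).
\end{lemma}
\begin{proof}
Let $V=SU$ and $\delta=I(U)-I(V)$. Since $A'(V)=G'(U)$,
\[
\delta=\big[A(U)-A(V)-A'(V)(U-V)\big]+\big[G(V)-G(U)-G'(U)(V-U)\big].
\]
Convexity and the identity $v^4-u^4-4u^3(v-u)=(u^2-v^2)^2+2u^2(u-v)^2$ yield
\begin{equation}\label{e:drop}
\delta\geq\frac12\|U-V\|^2+\frac a4\sum_j\Big(|u_j^2-v_j^2|_2^2+2|u_j(u_j-v_j)|_2^2\Big)\geq0.
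\end{equation}
Subtracting $A'(V)V-G'(U)V=0$ from $4I(V)$, we find
\[
4I(V)=\|V\|^2-|V|_2^2+\int(U-V)\cdot V+a\sum_j\int\Big(v_j^2(u_j^2-v_j^2)+u_jv_j\cdot u_j(u_j-v_j)\Big).
\]
Suppose $\delta\leq1$, so that $\|U\|\leq\|V\|+\sqrt2$. The Cauchy--Schwarz inequality, (\ref{e:rho}) and (\ref{e:drop}) give
\[
4I(V)\geq\tfrac12\|V\|^2-C\sqrt\delta\,(1+\|V\|^2)
\]
with $C$ independent of $U$.

Take $U=W_m$. Then $SW_m$ is bounded in $X^N$, and $\|W_m-SW_m\|\to0$ by (\ref{e:drop}). So $W_m$ is bounded in $X^N$, and $SW_m$ is bounded in $H^2$ by Lemma \ref{l:basic}(1). Along a subsequence, $SW_m$ and $W_m$ therefore converge in $X^N$ to a common limit $W$. By Lemma \ref{l:basic}(1), $SW=W$ and $S^2W_m\to W$ in $C^1$.
\end{proof}

\subsection{Nodal properties}
For $U\in X^N$ consider the isomorphism $L_U=-\Delta+2+\kappa|SU|^2:X\to X^*$ and the linear operators
\[
T_{U,j}:X\to X,\qquad T_{U,j}w=L_U^{-1}\big((1+au_j^2)w\big).
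\]
Since $X\subset L^4$, they depend continuously on $U$ in the operator norm. For $V=SU$, equation (\ref{e:S}) gives
\begin{equation}\label{e:linear}
v_j=T_{U,j}u_j,\qquad v_i-v_j=L_U^{-1}\big(h_{ij}(u_i-u_j)\big),
\end{equation}
where $h_{ij}=1+a(u_i^2+u_iu_j+u_j^2)\geq1$.

\begin{lemma}\label{l:sign}
Let $h,w\in C(\overline\Omega)$ be radial with $h>0$, and let $v=L_U^{-1}(hw)$. Then $v\in C^1(\overline\Omega)$, $n(v)\leq n(w)$, and $v\neq0$ if $w\neq0$.

In particular, along the $S$-orbit of a continuous $U\in X^N$, the numbers $n(u_j)$ and $n(u_i-u_j)$ do not increase, and distinct components remain distinct.
\end{lemma}
\begin{proof}
The coefficients of $L_U$ are continuous, so $v\in W^{2,4}\subset C^1(\overline\Omega)$. If $v=0$, then $hw=0$. Let $D$ be a connected component of $\{v\neq0\}$, which is a ball or a shell. Testing $L_Uv=hw$ with $v\chi_D\in X$ gives $\int_Dhwv>0$. So somewhere in $D$ the function $w$ has the sign of $v$. Points at which $v$ alternates in sign lie in distinct, radially ordered components, whence $n(w)\geq n(v)$. The last assertion follows from (\ref{e:linear}).
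\end{proof}

Lower bounds for nodal numbers will come from the moments $\mu_k(w)=\int_\Omega|x|^kw\,dx$.

\begin{lemma}\label{l:moment}
If $w\in C(\overline\Omega)$ is radial, $w\neq0$, and $\mu_k(w)=0$ for $0\leq k<M$, then $n(w)\geq M$.
\end{lemma}
\begin{proof}
If $l=n(w)<M$, there are radii $t_1,\dots,t_l$ such that $w(x)\prod_{i=1}^l(|x|-t_i)$ does not change sign. Its integral is then non-zero, although it is a linear combination of $\mu_0(w),\dots,\mu_l(w)$.
\end{proof}

The next lemma is the only place where we need $\beta\leq-1$ rather than $\beta\leq0$.

\begin{lemma}\label{l:limit}
Let $U$ be a radial solution of Problem (\ref{e:main}) with no zero component, and let $i\neq j$. Then $|u_j|>|u_i|$ somewhere. If $w=u_j$ or $w=u_i-u_j$, then $w$ has only simple zeros, and $n(\widetilde w)=n(w)$ for every $\widetilde w\in X$ sufficiently close to $w$ in $C^1(\overline\Omega)$.
\end{lemma}
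\begin{proof}
If $|u_j|\leq|u_i|$ everywhere, testing the $j$-th equation with $u_j$ gives the contradiction
\[
0<\int|\nabla u_j|^2+u_j^2\leq\int u_j^2(u_j^2+\beta u_i^2)\leq0.
\]
In particular $w\neq0$. By (\ref{e:linear}) with $V=U$, we have $\Delta w=cw$ for a radial $c\in C(\overline\Omega)$. By uniqueness for this linear ODE, $w$ and $w'$ have no common zero on the closed interval of radii. In a ball this includes the centre, where $w'(0)=0$ and so $w(0)\neq0$. Thus the zeros of $w$ are simple and finite in number.

Near each of them, $\widetilde w$ is strictly monotone and has exactly one zero, which lies on $\partial\Omega$ exactly when that of $w$ does. Elsewhere $\widetilde w$ has the sign of $w$.
\end{proof}

\section{Proof of Theorems \ref{t:LW} and \ref{t:general}}
\subsection{Outline of the proof}
Fix $M_1,\dots,M_B$ and $d$ as in Theorem \ref{t:general}. Let $\omega=e^{2\pi\mathrm i/p}$, and let $\Sigma$ be the unit sphere of $\mathbb C^{d+1}$. Our initial data depend on a point $z\in\Sigma$, which determines how the components of each group are interlaced, and on a vector $y$ of amplitudes. For the $m$-th iterate, an equation $y=g(z,y)$ will fix the norm and the nodal number of each component. An equation $f(z,y)=0$ will make the first $M_b$ moments agree within the group $J_b$. We solve both at once by the following form of the $\mathbb Z_p$-Borsuk--Ulam theorem (cf.\ \cite{Wang}), which is proved in the Appendix.

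\begin{lemma}\label{l:BU}
Let $\sigma$ be an orthogonal map of a finite-dimensional Euclidean space $Y$ with $\sigma^p=\mathrm{Id}$. Let $f:\Sigma\times Y\to\mathbb C^d$ and $g:\Sigma\times Y\to Y$ be continuous, with $g$ bounded and
\[
f(\omega z,\sigma y)=\omega f(z,y),\qquad g(\omega z,\sigma y)=\sigma g(z,y).
\]
Then there is a point $(z,y)$ with $f(z,y)=0$ and $g(z,y)=y$.
\end{lemma}

\subsection{Basic working spaces}
For $z=(z_0,\dots,z_d)\in\Sigma$ define a function on $[0,d+1]$ by
\[
\varphi_z(t)=|\sin\pi t|\,\Big(\mathrm{Re}(z_ke^{2\pi\mathrm it})-|z_k|\cos\frac\pi p\Big)^+,\qquad t\in[k,k+1],\quad0\leq k\leq d.
\]
It is Lipschitz, non-negative and not identically zero, and it vanishes at the integers. It depends continuously on $z$ in $H^1$, because taking the positive part is continuous in $H^1$.

Regard the cell $(k,k+1)$ as a circle with one point removed. On this cell, $\varphi_z>0$ exactly where $z_ke^{2\pi\mathrm it}$ lies in the open sector $|\arg|<\pi/p$. Hence the functions $\varphi_z,\varphi_{\omega z},\dots,\varphi_{\omega^{p-1}z}$ are positive on pairwise disjoint arcs, which are empty if $z_k=0$. At most one of these arcs is cut in two by the removed point.

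Divide $\Omega$ into disjoint concentric shells $\Omega_{b,q}$, where $1\leq b\leq B+R$ and $0\leq q\leq P_b$. Transplant $\varphi_z$ to $\Omega_{b,q}$ by an affine change of the radial variable, extend it by zero, and call the result $\varphi_z^{b,q}\in X$. Fix any $z_*\in\Sigma$. For $j\in J_b$ put $Y_j=\mathbb R^{P_b+1}$ and define a linear map $\Gamma_j(z):Y_j\to X$ by
\[
\Gamma_j(z)\xi=\sum_{q=0}^{P_b}\xi_q\,\varphi^{b,q}_{\omega^jz}\quad\mbox{if }b\leq B,\qquad
\Gamma_j(z)\xi=\sum_{q=0}^{P_b}\xi_q\,\varphi^{b,q}_{z_*}\quad\mbox{if }b>B.
\]
The initial data are
\[
U(z,y)=\big(\Gamma_1(z)y_1,\dots,\Gamma_N(z)y_N\big),\qquad z\in\Sigma,\quad y\in Y:=Y_1\times\dots\times Y_N.
\]

Let $\sigma(j)$ be the cyclic successor of $j$ in its group. Thus $\sigma(j)\equiv j+1\pmod p$ for $j\leq Bp$, and $\sigma(j)=j$ for $j>Bp$. Set $(\sigma U)_j=u_{\sigma(j)}$ and $(\sigma y)_j=y_{\sigma(j)}$. Then
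\begin{equation}\label{e:equiv}
\Gamma_j(\omega z)=\Gamma_{\sigma(j)}(z),\qquad U(\omega z,\sigma y)=\sigma U(z,y).
\end{equation}

\begin{lemma}\label{l:data}
\begin{itemize}
\item[$(1).$] If $j\in J_b$ and $\xi\neq0$, then $\Gamma_j(z)\xi\neq0$ and $n(\Gamma_j(z)\xi)\leq P_b$.
\item[$(2).$] The components of $U(z,y)$ satisfy $u_iu_j=0$ for $i\neq j$, as well as the upper bounds in (\ref{e:b}) and (\ref{e:c}).
\item[$(3).$] There are $E,\Lambda>0$ such that $I(U(z,y))\leq E$ on $\Sigma\times Y$, and $I(U(z,y))<0$ whenever $|y|\geq\Lambda$.
\end{itemize}
\end{lemma}
\begin{proof}
The function $\Gamma_j(z)\xi$ lives on $P_b+1$ shells and does not change sign within any of them. This gives (1). It also gives (\ref{e:c}), since different groups use different shells. For distinct $i,j\in J_b$, the description of the arcs shows that $u_iu_j=0$, and that $\{u_i-u_j\neq0\}$ consists of at most three intervals in each of $(P_b+1)(d+1)$ cells. This gives (2).

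Since $u_iu_j=0$, the coupling terms in the energy vanish. By (1) and the compactness of $\Sigma$, there are $C_1,C_2>0$ such that
\[
I(U(z,y))\leq\sum_j\Big(\frac12\|u_j\|^2-\frac14|u_j|_4^4\Big)\leq C_1|y|^2-C_2|y|^4.
\]
This gives (3).
\end{proof}

\subsection{Long orbits with the prescribed nodal data}
Let $\mathcal N$ be the set of continuous $U\in X^N$ that satisfy (\ref{e:a})--(\ref{e:c}), $0\leq I(U)\leq E$, and $\|u_j\|\geq\rho$ for all $j$.

\begin{proposition}\label{p:orbit}
For every $m\geq1$ there is $U$ such that $U,SU,\dots,S^mU\in\mathcal N$.
\end{proposition}
\begin{proof}
For $(z,y)\in\Sigma\times Y$ write $U^k=(u^k_j)=S^kU(z,y)$. These are continuous functions on $\overline\Omega$, and they depend continuously on $(z,y)$ in $X^N$. By (\ref{e:equiv}), replacing $(z,y)$ by $(\omega z,\sigma y)$ replaces $U^k$ by $\sigma U^k$.

\medskip\noindent{\bf Step 1. The map $g$.}
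For $j\in J_b$, freeze the coefficients along the orbit to obtain the linear map
\[
\Psi_j=\Psi_j(z,y)=T_{U^{m-1},j}\cdots T_{U^0,j}\,\Gamma_j(z):Y_j\to X.
\]
It depends continuously on $(z,y)$, and $\Psi_j(\omega z,\sigma y)=\Psi_{\sigma(j)}(z,y)$. By (\ref{e:linear}),
\[
\Psi_jy_j=u_j^m.
\]
If $\xi\neq0$, then $\Psi_j\xi$ is continuous and non-zero with $n(\Psi_j\xi)\leq P_b$, by Lemmas \ref{l:data}(1) and \ref{l:sign}. By Lemma \ref{l:moment}, the linear map
\[
\xi\mapsto\big(\mu_0(\Psi_j\xi),\dots,\mu_{P_b}(\Psi_j\xi)\big)
\]
of $\mathbb R^{P_b+1}$ is therefore injective, hence invertible. Multiply the preimage of $(0,\dots,0,1)$ by a positive number so as to obtain a vector $c_j=c_j(z,y)\neq0$ with
\begin{equation}\label{e:cj}
\|\Psi_jc_j\|=\rho,\qquad\mu_k(\Psi_jc_j)=0\quad\mbox{for }0\leq k<P_b.
\end{equation}
The map $c=(c_1,\dots,c_N)$ is continuous, and $c(\omega z,\sigma y)=\sigma c(z,y)$. So
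\[
g=\theta c,\qquad\theta=\min\{1,\Lambda/|c|\},
\]
satisfies the assumptions of Lemma \ref{l:BU}.

\medskip\noindent{\bf Step 2. The map $f$.}
Since $p$ is prime, for each $l\in\{1,\dots,p-1\}$ there is a positive integer $l'$ with $ll'\equiv1\pmod p$. Let $f$ have the $d$ coordinates
\[
f_{b,k,l}(z,y)=\Big(\sum_{j\in J_b}\omega^{-lj}\mu_k(u_j^m)\Big)^{l'},\qquad1\leq b\leq B,\quad0\leq k<M_b,\quad1\leq l<p.
\]
Passing to $(\omega z,\sigma y)$ multiplies the inner sum by $\omega^l$, and so multiplies $f$ by $\omega$. By discrete Fourier inversion, $f=0$ implies
\begin{equation}\label{e:equal}
\mu_k(u_i^m-u_j^m)=0\qquad\mbox{for }i,j\in J_b,\quad b\leq B,\quad0\leq k<M_b.
\end{equation}

\medskip\noindent{\bf Step 3. The choice of $(z,y)$.}
Lemma \ref{l:BU} gives a point at which $f=0$ and $y=\theta c$. At this point $u_j^m=\theta\Psi_jc_j$ has norm $\theta\rho\leq\rho$ for every $j$. By Lemmas \ref{l:basic}(3), \ref{l:energy} and \ref{l:data}(3),
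\[
0\leq I(U^m)\leq\dots\leq I(U^0)\leq E.
\]
In particular $|y|<\Lambda$, which forces $\theta=1$. Hence $\|u_j^m\|=\rho$, and Lemma \ref{l:basic}(2) gives $\|u_j^k\|\geq\rho$ for all $k\leq m$.

Let $i\neq j$. The functions $u_i^0$ and $u_j^0$ are non-zero with zero product, so they are distinct. By Lemma \ref{l:sign}, $u_i^m\neq u_j^m$. Now (\ref{e:cj}), (\ref{e:equal}) and Lemma \ref{l:moment} show that $n(u_j^m)\geq P_b$ for $j\in J_b$, and $n(u_i^m-u_j^m)\geq M_b$ for distinct $i,j\in J_b$.

Thus $U^m$ satisfies all the lower bounds in (\ref{e:a})--(\ref{e:c}), while $U^0$ satisfies all the upper bounds by Lemma \ref{l:data}. The nodal numbers do not increase along the orbit, so every $U^k$ with $0\leq k\leq m$ satisfies both.
\end{proof}

\subsection{Completion of the proofs}
\begin{proof}[Proof of Theorem \ref{t:general}]
Take an orbit $U^0,\dots,U^{m+1}$ in $\mathcal N$. Its energies lie in $[0,E]$, so $I(U^k)-I(U^{k+1})\leq E/m$ for some $k\leq m-1$. Put $W_m=U^k$, and note that $S^2W_m\in\mathcal N$. By Lemma \ref{l:energy}, a subsequence of $S^2W_m$ converges in $C^1$ to a radial solution $U$. Its components have norm at least $\rho$. By Lemma \ref{l:limit}, the zeros of $u_j$ and $u_i-u_j$ are simple, and $U$ inherits (\ref{e:a})--(\ref{e:c}) from $S^2W_m$.
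\end{proof}

\begin{proof}[Proof of Theorem \ref{t:LW}]
Let $U_s$ be given by Theorem \ref{t:general} with $M_b=(P_b+1)K_s+2$. Then $d=(p-1)(\Pi K_s+2B)$. Since $\Pi K_s\geq2B$,
\[
3(d+1)\leq(p-1)(3\Pi K_s+9B)\leq8(p-1)\Pi K_s\leq K_{s+1}.
\]
So (\ref{e:a})--(\ref{e:c}) imply Assertions (1)--(3). The ranges in Assertion (2) are disjoint for different $s$, so the solutions $U_s$ are distinct.
\end{proof}

\begin{remark}
1). The last step of the proof in \cite{LW25} states Assertion (2) with $4K_s$ and $4K_{s+1}$ in place of $K_s$ and $K_{s+1}$. That version follows in the same way from $M_b=4(P_b+1)K_s+2$.

2). The components with $P_b=0$ are positive. Indeed, $\Psi_j$ then maps positive numbers to non-negative functions by the maximum principle, so $c_j>0$ and all $u_j^k\geq0$. The limit is non-negative with only simple zeros. Moreover, two positive components must cross, by Lemma \ref{l:limit}. The choices $(p,B,R)=(3,1,0)$ and $(2,1,1)$ thus give the sequences for $N=3$ described in Subsection 1.1.
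\end{remark}

\appendix
\section{Proof of Lemma \ref{l:BU}}
We use the standard count of zeros modulo $p$. Fix $r>\sup|g|$, and suppose that $(f,y-g)$ has no zero on the compact set $\Sigma\times\{|y|\leq r\}$. After uniform approximation on this set and averaging over the group, we may assume that $f$ and $g$ are smooth.

Let $Z=\mathbb C^{d+1}\times Y=\mathbb C^d\times\mathbb C\times Y$, let $\tau(\zeta,y)=(\omega\zeta,\sigma y)$, and put $D=\{(\zeta,y)\in Z:|\zeta|<1,\ |y|<r\}$. Choose a smooth function $\lambda=\lambda(|\zeta|)\in[0,1]$ that vanishes exactly for $|\zeta|\leq\frac12$ and equals $1$ for $|\zeta|=1$. Define $\Phi:\overline D\to Z$ by
\[
\Phi(\zeta,y)=(1-\lambda)\,(\zeta,y)+\lambda\,\Big(f\big(\tfrac{\zeta}{|\zeta|},y\big),\ 0,\ y-g\big(\tfrac{\zeta}{|\zeta|},y\big)\Big).
\]
This map is smooth, commutes with $\tau$, and is the identity for $|\zeta|\leq\frac12$.

\medskip\noindent{\bf The degree is $0$.}
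If $|y|=r$, the last entry $y-\lambda g$ of $\Phi$ is non-zero. If $|\zeta|=1$, the first and last entries do not both vanish. So $\Phi(\partial D)$ misses the unbounded connected set $\{0\}\times\mathbb C\times\{0\}$, and $\deg(\Phi,D,0)=0$.

\medskip\noindent{\bf The degree is $1$ modulo $p$.}
Each point $x$ of $K=\overline D\cap\{|\zeta|\geq\frac12\}$ has a $\tau$-orbit of exactly $p$ points. Let $\chi$ be a smooth function equal to $1$ at $x$ and to $0$ on the rest of this orbit. For any $v\in Z$, the map $e=\sum_{k=0}^{p-1}(\chi\circ\tau^{-k})\,\tau^kv$ commutes with $\tau$ and has $e(x)=v$. By compactness, there is a finite-dimensional space $\mathcal E$ of smooth maps commuting with $\tau$ such that $\{e(x):e\in\mathcal E\}=Z$ for every $x\in K$.

The map $(x,e)\mapsto(\Phi+\lambda e)(x)$ is then a submersion on $(D\cap\{|\zeta|>\frac12\})\times\mathcal E$. By the parametric form of Sard's theorem, there is an arbitrarily small $e\in\mathcal E$ for which all zeros of $\Phi+\lambda e$ with $|\zeta|>\frac12$ are non-degenerate. These zeros come in orbits of $p$ points, and the Jacobian determinant is constant on each orbit. The only other zero is the origin, which has index $1$. Hence
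\[
\deg(\Phi,D,0)=\deg(\Phi+\lambda e,D,0)\equiv1\pmod p,
\]
a contradiction.\qed

\begin{thebibliography}{99}
\bibitem{Alon} N. Alon, Splitting necklaces, Adv. Math. 63 (1987), 247--253.

\bibitem{BDW} T. Bartsch, N. Dancer and Z.-Q. Wang, A Liouville theorem, a-priori bounds, and bifurcating branches of positive solutions for a nonlinear elliptic system, Calc. Var. Partial Differential Equations 37 (2010), 345--361.

\bibitem{BT} A. P. Buslaev and V. M. Tikhomirov, Spectra of nonlinear differential equations and widths of Sobolev classes, Mat. Sb. 181 (1990), 1587--1606.

\bibitem{CMT} M. Conti, L. Merizzi and S. Terracini, Radial solutions of superlinear equations on $\mathbb R^N$. Part I: A global variational approach, Arch. Ration. Mech. Anal. 153 (2000), 291--316.

\bibitem{ES} C. M. Elliott and A. M. Stuart, The global dynamics of discrete semilinear parabolic equations, SIAM J. Numer. Anal. 30 (1993), 1622--1663.

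\bibitem{Eyre} D. J. Eyre, Unconditionally gradient stable time marching the Cahn--Hilliard equation, Mater. Res. Soc. Symp. Proc. 529 (1998), 39--46.

\bibitem{Karlin} S. Karlin, Total Positivity, Vol. I, Stanford University Press, 1968.

\bibitem{LW21} H. Li and Z.-Q. Wang, Multiple nodal solutions having shared componentwise nodal numbers for coupled Schr\"odinger equations, J. Funct. Anal. 280 (2021); arXiv:2005.13860.

\bibitem{LW25} H. Li and Z.-Q. Wang, Multiple existence and qualitative property of nodal solutions for coupled elliptic equations, arXiv:2504.02209.

\bibitem{LiuWang} Z. Liu and Z.-Q. Wang, Vector solutions with prescribed component-wise nodes for a Schr\"odinger system, Anal. Theory Appl. 35 (2019), 288--311.

\bibitem{Q} P. Quittner, Liouville theorem and a priori estimates of radial solutions for a non-cooperative elliptic system, arXiv:2108.13727.

\bibitem{TW} R. Tian and Z.-Q. Wang, Multiple solitary wave solutions of nonlinear Schr\"odinger systems, Topol. Methods Nonlinear Anal. 37 (2011), 203--223.

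\bibitem{Wang} Z.-Q. Wang, A $\mathbb Z_p$ Borsuk--Ulam theorem, Chinese Sci. Bull. 34 (1989), 1153--1157.

\bibitem{WW} J. Wei and T. Weth, Radial solutions and phase separation in a system of two coupled Schr\"odinger equations, Arch. Ration. Mech. Anal. 190 (2008), 83--106.
\end{thebibliography}

\end{document}
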